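\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Example}[Lemma]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Koh}{\mathrm{H}}
\newcommand{\Art}{\mathrm{Art}}
\newcommand{\Betti}{\mathrm{Betti}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CM}{\mathcal{M}}
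\newcommand{\CO}{\mathcal{O}}
\newcommand{\FD}{\mathfrak{D}}
\newcommand{\Fd}{\mathfrak{d}}
\newcommand{\Fq}{\mathfrak{q}}
\newcommand{\ulM}{\underline{M}}
\newcommand{\ulCM}{\underline{\mathcal{M}}}
\newcommand{\ulHM}{\underline{\hat M}}
\newcommand{\hs}{\hat\sigma}
\newcommand{\dbl}{[\![}
\newcommand{\dbr}{]\!]}
\newcommand{\dpl}{(\!(}
\newcommand{\dpr}{)\!)}
\newcommand{\isoto}{\xrightarrow{\;\sim\;}}
\renewcommand{\phi}{\varphi}

\title{A short proof of the valuation formula for periods of\\ $A$-motives with complex multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hartl and Singh expressed the valuations of the periods of a CM $A$-motive at a finite place through a local Artin $L$-factor and an Artin conductor. Their result is the function field counterpart of a theorem of Colmez.

We give a short proof of it. Up to an elementary factor the period is a product $\alpha\ell$, where $\alpha$ is the Frobenius of the local shtuka and $\hs(\ell)=\alpha\ell$. We expand both factors in a coordinate that comes from a Galois extension. The leading coefficient of $\alpha$ then gives the sum which defines the conductor, and the constant term of the equation gives the series which defines the $L$-factor. We neither solve the equation nor decompose the local shtuka, and there are no cases to distinguish.
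\end{abstract}

\section{Introduction}

Colmez \cite{Colmez} conjectured that the periods of an abelian variety with complex multiplication obey a regularized product formula. The regularization rests on his computation of the valuations of the $p$-adic periods in terms of Artin $L$-factors and conductors. For later work on the conjecture see \cite{Obus,AGHM,YZ}. Hartl and Singh \cite{HS} carried this computation over to function fields, where $A$-motives play the role of abelian varieties; see also their survey \cite{HSSurvey}. Related results over function fields are Wei's formula for the Taguchi height of CM Drinfeld modules \cite{Wei20}, his $v$-adic Chowla--Selberg formula \cite{Wei26}, and the analog of Colmez's conjecture for moduli of shtukas treated by Feng, Yun and Zhang \cite[\S\,9]{FYZ}.

The purpose of this article is to give a short proof of the main result \cite[Theorem~1.3]{HS} of Hartl and Singh. We use their notation. Thus $Q$ is the function field of a smooth projective, geometrically irreducible curve over $\BF_q$, and $A\subset Q$ is the ring of functions regular away from a fixed place $\infty$. Let $K\subset Q^\alg$ be a finite Galois extension of $Q$. On $A_K:=A\otimes_{\BF_q}K$ we have the endomorphism $\sigma\colon a\otimes b\mapsto a\otimes b^q$, and we let $\CJ$ be the kernel of the multiplication map $A_K\to K$.

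\begin{Definition}\label{DefMotive}
An \emph{$A$-motive} $\ulM=(M,\tau_M)$ of rank $r$ over $K$ is a locally free $A_K$-module $M$ of rank $r$ with an isomorphism $\tau_M$ from $\sigma^*M$ to $M$ over the complement of $\mathrm{V}(\CJ)$.
\end{Definition}

Fix a place $v\ne\infty$, a uniformizer $z\in Q$ at $v$, and an embedding $Q^\alg\subset Q_v^\alg$. The completion of $A$ at $v$ is $A_v=\BF_v\dbl z\dbr$, and we put $q_v:=\#\BF_v$. We write $\zeta$ for $z$ regarded as an element of $K$, and normalize the valuation $v$ on the completion $\BC_v$ of $Q_v^\alg$ by $v(\zeta)=1$. For a non-zero Laurent series $x\in\BC_v\dpl z-\zeta\dpr$ we let $v(x)$ be the valuation of its leading coefficient, that is, of its first non-zero coefficient. Then $v(xx')=v(x)+v(x')$. Let $L$ be the closure of $K$ in $\BC_v$ and let $R=\kappa\dbl\pi\dbr$ be its valuation ring.

The completion of $A_K$ along $\CJ$ is $K\dbl z-\zeta\dbr$. The \emph{de Rham realization} of $\ulM$ and its \emph{Hodge--Pink lattice} are
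\[
\Koh^1_\dR(\ulM,K\dbl z-\zeta\dbr):=\sigma^*M\otimes_{A_K}K\dbl z-\zeta\dbr\qquad\text{and}\qquad \Fq:=\tau_M^{-1}\bigl(M\otimes_{A_K}K\dbl z-\zeta\dbr\bigr).
\]
There is also a $v$-adic realization $\Koh^1_v(\ulM,A_v)$. A uniformizable $\ulM$ has a Betti realization and a functorial isomorphism $h_{\Betti,v}\colon\Koh^1_\Betti(\ulM,A)\otimes_AA_v\isoto\Koh^1_v(\ulM,A_v)$; see \cite[\S\,3.5]{HJ}. As in \cite{HS}, uniformizability is understood whenever a Betti realization appears. Through $h_{\Betti,v}$ we regard an element $u$ of $\Koh_{1,\Betti}(\ulM,Q):=\Hom_A(\Koh^1_\Betti(\ulM,A),Q)$ as a linear form $\Koh^1_v(\ulM,A_v)\to Q_v$. If $\ulM$ has good reduction, the $v$-adic and the de Rham realization become isomorphic over $\BC_v\dpl z-\zeta\dpr$ by a period isomorphism $h_{v,\dR}$, which we recall in Section~\ref{SectLocSht}. The \emph{period} of a de Rham class $\omega$ along $u$ is
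\begin{equation}\label{EqPeriod}
{\textstyle\int_u}\omega\;:=\;(u\otimes\mathrm{id})\bigl(h_{v,\dR}^{-1}(\omega)\bigr)\;\in\;\BC_v\dpl z-\zeta\dpr .
\end{equation}

Let $E$ be a product of finite separable field extensions of $Q$, let $\CO_E$ be the integral closure of $A$ in $E$, and put $H_E:=\Hom_Q(E,Q^\alg)$. We assume that $\phi(E)\subset K$ for all $\phi\in H_E$. By Hensel's lemma
\begin{equation}\label{EqDecomp}
E\otimes_QK\dbl z-\zeta\dbr\;=\;\prod_{\phi\in H_E}K\dbl z-\zeta\dbr ,
\end{equation}
where the $\phi$-component of $b\in E$ has constant term $\phi(b)$. (In \cite{HS} this factor is written $K\dbl y_\phi-\phi(y_\phi)\dbr$.) Suppose that $\ulM$ has good reduction and \emph{complex multiplication by $\CO_E$}. The latter means that $\CO_E\subset\End_K(\ulM)$ and that $\dim_QE$ is the rank of $\ulM$. Then \eqref{EqDecomp} splits the de Rham realization into summands $\Koh^\phi(\ulM,K\dbl z-\zeta\dbr)$ of rank one. The \emph{CM-type} $\Phi=(d_\phi)_{\phi\in H_E}$ is the tuple of integers with
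\begin{equation}\label{EqCMType}
\Fq\;=\;\bigoplus_{\phi\in H_E}(z-\zeta)^{-d_\phi}\,\Koh^\phi(\ulM,K\dbl z-\zeta\dbr).
\end{equation}
The assertions on ranks made here and in the next paragraph follow from Lemma~\ref{LemFree}.

Fix $\psi\in H_E$ and extend it to $E_v:=E\otimes_QQ_v$. For an $E$-generator $u$ of $\Koh_{1,\Betti}(\ulM,Q)$ choose $c\in E_v^\times$ such that $c^{-1}u$ generates $\Hom_{A_v}(\Koh^1_v(\ulM,A_v),A_v)$ over $\CO_{E_v}:=\CO_E\otimes_AA_v$. Next let $\omega$ generate $\Koh^\psi(\ulM,K\dbl z-\zeta\dbr)$. Let $\ulCM$ be the good model of $\ulM$ over $R$, and let $\Koh^\psi(\ulCM,R)$ be the largest \emph{quotient} of $\Koh^1_\dR(\ulCM,R):=\sigma^*\CM/\CJ\sigma^*\CM$ on which $\CO_E$ acts through $\psi$. It is a lattice in the $\psi$-eigenline of $\Koh^1_\dR(\ulCM,R)\otimes_RL$, so it is generated by $x^{-1}\omega\bmod(z-\zeta)$ for some $x\in L^\times$. We put
\begin{equation}\label{EqVal}
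v_\psi(u):=v(\psi(c))\qquad\text{and}\qquad v(\omega):=v(x).
\end{equation}
This is the definition of $v(\omega)$ as corrected in the erratum \cite[\S\,B.2]{HS}. Using instead the largest \emph{submodule} on which $\CO_E$ acts through $\psi$, one obtains a second number $v^\sim(\omega)$.

\begin{Definition}\label{DefArtin}
Let $G:=\Gal(L/Q_v)$, let $I\subset G$ be the inertia group and let $e:=\#I$, so that $v(\pi)=1/e$. For $n\ge0$ let $W_n\subset G$ be the coset of $I=W_0$ whose elements act on $\kappa$ as the $q_v^n$-th power. For a function $a$ on $G$ and $\operatorname{Re}(s)>0$ we put
\begin{align}
Z_v(a,s)&\;:=\;\sum_{n\ge1}q_v^{-ns}\cdot\frac1e\sum_{g\in W_n}a(g),\label{EqZ}\\
\mu_{\Art,v}(a)&\;:=\;\sum_{g\in I\smallsetminus\{1\}}\bigl(a(1)-a(g)\bigr)\,v(g\pi-\pi).\label{EqMu}
\end{align}
A function on $H_K=\Gal(K/Q)$ is first restricted to the decomposition group $G$.
\end{Definition}

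If $a$ is the character of a representation $V$, then $\frac1e\sum_{g\in W_n}a(g)$ is the trace of the $n$-th power of Frobenius on $V^I$. Hence $Z_v(a,s)\log q_v=-\frac{d}{ds}\log L_v(a,s)$ for the Artin $L$-factor $L_v(a,s)=\det(1-q_v^{-s}\mathrm{Frob}\mid V^I)^{-1}$. Likewise \eqref{EqMu} is the scalar product of $a$ with the Artin character, which is the definition of the conductor exponent \cite[VI, \S\,2]{Serre}. So on class functions these are the linear forms of \cite[Definition~1.2]{HS}.

\begin{Theorem}[Hartl--Singh]\label{MainThm}
Let $\ulM$ be a uniformizable $A$-motive over $K$ with good reduction at all primes and with complex multiplication by $\CO_E$ of CM-type $\Phi$. Let $\psi\in H_E$ and let $\omega_\psi$ generate $\Koh^\psi(\ulM,K\dbl z-\zeta\dbr)$. For $\eta\in H_K$ denote by $\ulM^\eta$ and $\omega^\eta_\psi$ the base changes along $\eta$, and let $u_\eta$ be any $E$-generator of $\Koh_{1,\Betti}(\ulM^\eta,Q)$. Put $a^0_{E,\psi,\Phi}(g):=\frac1{\#H_K}\sum_{\eta\in H_K}d_{\eta^{-1}g\eta\psi}$. Then at each place $v\ne\infty$
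\begin{align*}
\frac1{\#H_K}\sum_{\eta\in H_K}v\bigl({\textstyle\int_{u_\eta}}\omega_\psi^\eta\bigr)\;=\;{}&Z_v(a^0_{E,\psi,\Phi},1)-\mu_{\Art,v}(a^0_{E,\psi,\Phi})-\frac{v(\Fd_{\psi(E)/Q})}{[\psi(E):Q]}\\
&+\frac1{\#H_K}\sum_{\eta\in H_K}\bigl(v(\omega_\psi^\eta)+v_{\eta\psi}(u_\eta)\bigr),
\end{align*}
where $\Fd$ denotes the discriminant. The formula remains true if one replaces $v(\omega^\eta_\psi)$ by $v^\sim(\omega^\eta_\psi)$ and omits the discriminant term.
\end{Theorem}

The last sentence is Theorem~1.3$'$ of the erratum in \cite{HS}.

The proof in \cite{HS} is modeled on that of Colmez. It writes the local shtuka of $\ulM$ as a tensor product of an \'etale one and of powers of Lubin--Tate shtukas, and solves the Frobenius equation of each factor coefficient by coefficient \cite[5.1--5.4]{HS}. The valuations of the Lubin--Tate periods are then computed in three cases \cite[Theorem~5.13]{HS}. They are matched against a separate evaluation of $Z_v$ and $\mu_{\Art,v}$ on characteristic functions of cosets \cite[Lemma~5.17]{HS}, for whose proof the reader is referred to \cite[Lemme~I.2.4]{Colmez}.

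Two observations make all of these steps unnecessary. First, the solution $\ell$ of the Frobenius equation $\hs(\ell)=\alpha\ell$ is a unit on a closed disc. Its valuation can therefore be read off at the center of the disc, where the equation becomes a linear recursion with solution \eqref{EqZ}. Second, one can take the coordinate on the disc from the Galois extension $L$ rather than from $E_v$. The zeros and poles of $\alpha$ are then the points $g\pi$ for $g\in G$, and the leading coefficient of $\alpha$ gives \eqref{EqMu} term by term. The longer route of \cite{HS} also yields explicit series for the periods and the action of inertia on them. The theorem does not need these, and we do not recover them.

From \cite{HS} we keep the reduction to a local shtuka, its freeness over the CM-ring, the idea of splitting Frobenius into linear factors, the use of the trace form, and the final averaging. We prove what we need of these. The recursion at the center is of the kind familiar from Raynaud's group schemes of type $(p,\dots,p)$ \cite{Raynaud}. Passing from $E_v$ to $L$ amounts to inducing the CM-type, a classical device; for periods over function fields compare \cite{BCPW}. The link between the Artin character and the intersections of the diagonal with graphs of automorphisms goes back to Weil; see \cite[VI, \S\,4]{Serre}.

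The article is organized as follows. Section~\ref{SectCarlitz} illustrates the first observation. Section~\ref{SectLocSht} recalls local shtukas and constructs the period isomorphism. Section~\ref{SectCM} introduces the coordinate, and Section~\ref{SectPeriods} contains the computation and the proof of Theorem~\ref{MainThm}.

\section{The Carlitz Motive}\label{SectCarlitz}

This section is not used later. Let $A=\BF_q[t]$ and $K=E=Q$, and let $\ulM$ be the Carlitz motive. Its local shtuka at $v$ is $(R\dbl z\dbr,z-\zeta)$ by \cite[Example~2.7]{HK}. For suitable integral generators the period is $(z-\zeta)\ell$, where $\ell\in\BC_v\dbl z\dbr^\times$ satisfies $\hs(\ell)=(z-\zeta)\ell$ and $\hs$ raises the coefficients to the $q_v$-th power. By Lemma~\ref{LemConv} below $\ell$ is a unit on the disc $|z|\le|\zeta|$, so $v(\ell(\zeta))=v(\ell(0))$. At $z=0$ the equation reads $\ell(0)^{q_v}=-\zeta\,\ell(0)$. The valuation of the period is therefore
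\[
v(\ell(0))\;=\;\frac1{q_v-1}\;=\;\sum_{n\ge1}q_v^{-n}\;=\;Z_v(\mathbf 1,1).
\]
This is the value that enters the product formula of \cite[\S\,2]{HS}.

\section{Local Shtukas}\label{SectLocSht}

The material of this section is standard \cite{HK} and serves to define the period \eqref{EqPeriod}. We let $\hs$ act on power series by raising the coefficients to the $q_v$-th power. For $\xi\in\BC_v^\times$ we write $\BC_v\langle z/\xi\rangle$ for the ring of power series that converge on the closed disc $|z|\le|\xi|$, and we put $B:=\BC_v\langle z/\zeta\rangle$. Then
\[
A_v\;\subset\;R\dbl z\dbr\;\subset\;B\;\subset\;B[\tfrac1{z-\zeta}]\;\subset\;\BC_v\dbl z\dbr ,
\]
and Taylor expansion at $\zeta$ embeds $B$ into $\BC_v\dbl z-\zeta\dbr$.

\begin{Definition}
A \emph{local shtuka} $\ulHM=(\hat M,\tau)$ of rank $r$ over $R$ is a free $R\dbl z\dbr$-module $\hat M$ of rank $r$ with an isomorphism $\tau\colon\hs^*\hat M[\frac1{z-\zeta}]\isoto\hat M[\frac1{z-\zeta}]$. Its realizations are
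\begin{align*}
T\;:=\;\Koh^1_v(\ulHM,A_v)&\;:=\;\{m\in\hat M\otimes_{R\dbl z\dbr}L^\sep\dbl z\dbr\colon\tau(\hs^*m)=m\},\\
\Koh^1_\dR(\ulHM,L\dbl z-\zeta\dbr)&\;:=\;\hs^*\hat M\otimes_{R\dbl z\dbr}L\dbl z-\zeta\dbr,\\
\Koh^1_\dR(\ulHM,R)&\;:=\;\hs^*\hat M/(z-\zeta)\hs^*\hat M,
\end{align*}
and its Hodge--Pink lattice is $\Fq:=\tau^{-1}(\hat M\otimes_{R\dbl z\dbr}L\dbl z-\zeta\dbr)$.
\end{Definition}

By a standard consequence of Lang's theorem \cite[Proposition~4.2]{HK}, the $A_v$-module $T$ is free of rank $r$ and the natural map
\[
h\colon\;T\otimes_{A_v}\BC_v\dbl z\dbr\;\longrightarrow\;\hat M\otimes_{R\dbl z\dbr}\BC_v\dbl z\dbr
\]
is an isomorphism. The next lemma is \cite[Remark~4.3]{HK}. We include the usual Frobenius estimate that proves it.

\begin{Lemma}\label{LemConv}
The map $h$ restricts to an isomorphism $T\otimes_{A_v}B\isoto\hat M\otimes_{R\dbl z\dbr}B$.
\end{Lemma}

\begin{proof}
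Choose bases of $T$ and $\hat M$. The matrices $X=\sum X_kz^k$ of $h^{-1}$ and $U=\sum U_kz^k$ of $\tau$ satisfy $\hs(X)=XU$. Let the valuation of a matrix be the minimum over its entries. If $(z-\zeta)^cU$ has entries in $R\dbl z\dbr$, then $v(U_k)+k\ge-c$ for all $k$. So $w_N:=\min_{k\le N}\bigl(v(X_k)+k/q_v\bigr)$ satisfies
\[
q_vw_N\;=\;\min_{k\le N}\bigl(v(\hs X_k)+k\bigr)\;\ge\;\min_{k\le N}\bigl(v(X_k)+k\bigr)-c\;\ge\;w_N-c .
\]
Thus $w_N\ge-c/(q_v-1)$ for all $N$. It follows that $v(X_k)+k\to\infty$, that is, $X$ has entries in $B$. The same argument applies to $\hs(X^{-1})=U^{-1}X^{-1}$.
\end{proof}

We may therefore extend scalars from $B$ to $\BC_v\dpl z-\zeta\dpr$. The \emph{period isomorphism} is
\[
h_{v,\dR}\;:=\;\tau^{-1}\circ h\colon\;T\otimes_{A_v}\BC_v\dpl z-\zeta\dpr\;\isoto\;\hs^*\hat M\otimes_{R\dbl z\dbr}\BC_v\dpl z-\zeta\dpr .
\]

\begin{Example}\label{ExMotive}
A \emph{good model} of an $A$-motive $\ulM$ is a pair $\ulCM=(\CM,\tau_\CM)$ as in Definition~\ref{DefMotive}, with $R$ in place of $K$, whose generic fiber is $\ulM\otimes_KL$. Every morphism $f\ne0$ between the generic fibers of two good models extends to the models. Indeed, over the discrete valuation ring $(A_R)_{(\pi)}$ their Frobenius maps are invertible, and $\sigma$ multiplies the valuation by $q$. So $f\circ\tau_\CM=\tau_{\CM'}\circ\sigma^*f$ forces the matrix of $f$ to have valuation zero. In particular $\ulCM$ is unique, and $\End_K(\ulM)$ acts on it.

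Let $d:=[\BF_v:\BF_q]$. The \emph{local shtuka of $\ulM$ at $v$} is
\[
\hat M:=\CM\otimes_{A_R}R\dbl z\dbr\qquad\text{with}\qquad\tau:=\tau_\CM\circ\sigma^*\tau_\CM\circ\dots\circ\sigma^{(d-1)*}\tau_\CM .
\]
For $0<i<d$ the set $\sigma^i(\CJ)$ generates the unit ideal of $R\dbl z\dbr$, so all factors but the first are isomorphisms over $R\dbl z\dbr$. They identify $\hs^*\hat M$ with $\sigma^*\CM\otimes_{A_R}R\dbl z\dbr$ and $\tau$ with $\tau_\CM$. Hence $\ulCM$ and $\ulHM$ have the same de Rham realizations over $R$ and over $L\dbl z-\zeta\dbr$, and the same Hodge--Pink lattice. Moreover $\Koh^1_v(\ulM,A_v)$ is canonically isomorphic to $T$, and the period isomorphism of $\ulM$ is defined to be that of $\ulHM$; see \cite[Proposition~4.6 and Remark~4.16]{HK}.
\end{Example}

\section{Local Shtukas with Complex Multiplication}\label{SectCM}

Let $E_v$ be a product of finite separable field extensions of $Q_v$, with ring of integers $\CO_{E_v}$, such that every $\phi\in H_{E_v}:=\Hom_{Q_v}(E_v,Q_v^\alg)$ has image in $L$. Let $\ulHM$ be a local shtuka of rank $\dim_{Q_v}E_v$ with $\CO_{E_v}\subset\End_R(\ulHM)$. From now on unlabeled tensor products are over $A_v$.

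\begin{Lemma}\label{LemFree}
The module $T$ is free of rank one over $\CO_{E_v}$, and $\hat M$ is free of rank one over $\CO_{E_v}\otimes R\dbl z\dbr$.
\end{Lemma}

\begin{proof}
Since $h$ is an isomorphism, $E_v$ acts faithfully on $T\otimes Q_v$. So each field factor of $E_v$ occurs in $T\otimes Q_v$, and by dimension it occurs once. As $\CO_{E_v}$ is a product of discrete valuation rings and $T$ has no $z$-torsion, the first claim follows.

We have $\CO_{E_v}\otimes R\dbl z\dbr=\Lambda\dbl\pi\dbr$, where $\Lambda:=\CO_{E_v}\otimes_{\BF_v}\kappa$ is again a finite product of discrete valuation rings. Over each factor of $\Lambda$ the module $\hat M/\pi\hat M$ is free, because it has no $z$-torsion. Any lift of a basis is a basis of $\hat M$ over the corresponding factor of $\Lambda\dbl\pi\dbr$, because $\hat M$ is $\pi$-adically complete and has no $\pi$-torsion. The ranks can be computed after tensoring with $\BC_v\dbl z\dbr$, and there $h$ shows that they are all one.
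\end{proof}

As in \eqref{EqDecomp} we have $\CO_{E_v}\otimes\BC_v\dbl z-\zeta\dbr=\prod_{\phi\in H_{E_v}}\BC_v\dbl z-\zeta\dbr$, and likewise over $L$. We write $f^\phi$ for the $\phi$-component of an element $f$, also after inverting $z-\zeta$. By Lemma~\ref{LemFree} the definitions \eqref{EqPeriod}, \eqref{EqCMType} and \eqref{EqVal} make sense for $\ulHM$, where $u$ is now an $E_v$-generator of $\Hom_{A_v}(T,Q_v)$.

We fix $\psi\in H_{E_v}$ and introduce the coordinate $y$. For $n\ge0$ consider the $\BF_v$-algebra isomorphism
\[
R\;\isoto\;\kappa\dbl y\dbr,\qquad\beta=\sum_k\beta_k\pi^k\;\longmapsto\;\beta^{[n]}:=\sum_k\beta_k^{q_v^n}y^k\qquad(\beta_k\in\kappa).
\]
It is made so that
\begin{equation}\label{EqEval}
\beta^{[n]}(g\pi)\;=\;g(\beta)\qquad\text{for all }g\in W_n .
\end{equation}
Since $\psi(z)=\zeta$ and $\zeta^{[n]}\in y^e\kappa\dbl y\dbr^\times$, we obtain ring homomorphisms
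\[
\CO_{E_v}\otimes\BC_v\dbl z\dbr\;\longrightarrow\;\BC_v\dbl y\dbr,\quad f\longmapsto f_n,\qquad\text{with}\qquad\bigl(b\otimes F(z)\bigr)_n:=\psi(b)^{[n]}\cdot F(\zeta^{[n]}).
\]
They are periodic in $n$. If $\hs$ acts on the source through the second factor, they satisfy
\begin{equation}\label{EqShift}
\hs(f)_{n}\;=\;\hs(f_{n-1})\qquad\text{for }n\ge1 .
\end{equation}
They map $\CO_{E_v}\otimes R\dbl z\dbr$ into $R\dbl y\dbr$. They also map $\CO_{E_v}\otimes B$ into $\BC_v\langle y/\pi\rangle$, because $|\zeta^{[n]}|\le|\pi|^e=|\zeta|$ on the disc $|y|\le|\pi|$.

\begin{Lemma}\label{LemCoord}
Let $n\ge0$.
\begin{enumerate}
\item[\rm(a)] We have $(z-\zeta)_n\in R\dbl y\dbr^\times\cdot\prod_{g\in W_n}(y-g\pi)$.
\item[\rm(b)] For $g\in W_n$ the substitution $z=\zeta^{[n]}(y)$ identifies $\BC_v\dbl z-\zeta\dbr$ with $\BC_v\dbl y-g\pi\dbr$. For every $f\in\CO_{E_v}\otimes B[\frac1{z-\zeta}]$ it takes $f^{g\psi}$ to the Laurent expansion of $f_n$ at $y=g\pi$.
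\end{enumerate}
\end{Lemma}

\begin{proof}
(a) By \eqref{EqEval} the series $(z-\zeta)_n=\zeta^{[n]}-\zeta$ vanishes at the $e$ points $g\pi$ with $g\in W_n$. These are distinct, because $g$ is determined by $g|_\kappa$ and $g\pi$. So the series is divisible in $R\dbl y\dbr$ by $\prod_{g\in W_n}(y-g\pi)$. The quotient is congruent to $\zeta^{[n]}/y^e$ modulo $\pi$, and hence is a unit.

(b) The first claim holds because the zero of $\zeta^{[n]}-\zeta$ at $g\pi$ is simple. Expanding $f_n$ at $g\pi$ thus defines a homomorphism of $B$-algebras $\CO_{E_v}\otimes B\to\BC_v\dbl z-\zeta\dbr$. Its $\BC_v\dbl z-\zeta\dbr$-linear extension to $\prod_\phi\BC_v\dbl z-\zeta\dbr$ must be one of the projections. By \eqref{EqEval} the image of $b\in\CO_{E_v}$ has constant term $g\psi(b)$, so it is the projection with $\phi=g\psi$. Now invert $z-\zeta$.
\end{proof}

\section{Periods of Local Shtukas with Complex Multiplication}\label{SectPeriods}

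We keep the notation of Section~\ref{SectCM}. Let $(d_\phi)_\phi$ be the CM-type of $\ulHM$ and put $a(g):=d_{g\psi}$ for $g\in G$. Choose generators $m$ of $\hat M$ and $\check u$ of $T$ as in Lemma~\ref{LemFree}, and define $\alpha$ and $\ell$ by
\[
\tau(\hs^*m)=\alpha\cdot m\qquad\text{and}\qquad m=\ell\cdot h(\check u).
\]
Then $\alpha$ is a unit of $\CO_{E_v}\otimes R\dbl z\dbr[\frac1{z-\zeta}]$, and $\ell$ is a unit of $\CO_{E_v}\otimes B$ by Lemma~\ref{LemConv}. The lattice $\Fq$ is generated by $\alpha^{-1}\hs^*m$, so $d_\phi=\ord_{z-\zeta}(\alpha^\phi)$. The $\tau$-invariance of $\check u$ and the definition of $h_{v,\dR}$ give
\begin{equation}\label{EqFrob}
\hs(\ell)=\alpha\ell\quad\text{in }\CO_{E_v}\otimes\BC_v\dbl z\dbr\qquad\text{and}\qquad h_{v,\dR}^{-1}(\hs^*m)=\alpha\ell\cdot\check u .
\end{equation}
Each of the factors $\alpha$ and $\ell$ accounts for one term of the formula.

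\begin{Proposition}\label{PropMain}
We have $v(\alpha^\psi)=-\mu_{\Art,v}(a)$ and $v(\ell^\psi)=Z_v(a,1)$.
\end{Proposition}

\begin{proof}
The element $\alpha_n$ is a unit of $R\dbl y\dbr[1/(z-\zeta)_n]$, and the $y-g\pi$ are prime elements of $R\dbl y\dbr$. By Lemma~\ref{LemCoord}(a), $\alpha_n$ is therefore a unit of $R\dbl y\dbr$ times a product of powers of the $y-g\pi$ with $g\in W_n$. By Lemma~\ref{LemCoord}(b) the exponents are $\ord_{z-\zeta}(\alpha^{g\psi})=a(g)$. Thus
\begin{equation}\label{EqAlpha}
\alpha_n\;\in\;R\dbl y\dbr^\times\cdot\prod_{g\in W_n}(y-g\pi)^{a(g)} .
\end{equation}
We evaluate this once at $y=\pi$ and once at $y=0$.

By Lemma~\ref{LemCoord} with $n=0$ and $g=1$, the leading coefficient of $\alpha^\psi$ is the value at $y=\pi$ of
\[
\alpha_0\cdot(z-\zeta)_0^{-a(1)}\;\in\;R\dbl y\dbr^\times\cdot\prod_{g\in I\smallsetminus\{1\}}(y-g\pi)^{a(g)-a(1)} .
\]
This value has valuation $-\mu_{\Art,v}(a)$ by \eqref{EqMu}.

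The series $\ell_0$ is a unit of $\BC_v\langle y/\pi\rangle$. Such a unit has constant absolute value on the disc $|y|\le|\pi|$: scaled to Gauss norm one, it reduces to an invertible polynomial in $y/\pi$ over the residue field, that is, to a constant. So Lemma~\ref{LemCoord}(b) gives $v(\ell^\psi)=v(\ell_0(\pi))=v(\ell_0(0))$. From \eqref{EqShift} and \eqref{EqFrob} we get $\hs(\ell_{n-1})=\alpha_n\ell_n$. Setting $y=0$ and using \eqref{EqAlpha}, we find that the rational numbers $\lambda_n:=v(\ell_n(0))$ satisfy
\[
q_v\lambda_{n-1}-\lambda_n\;=\;v(\alpha_n(0))\;=\;\frac1e\sum_{g\in W_n}a(g).
\]
Multiply by $q_v^{-n}$ and sum over $n\ge1$. The left side telescopes to $\lambda_0$, because the sequence $(\lambda_n)$ is periodic. The right side gives $Z_v(a,1)$ by \eqref{EqZ}.
\end{proof}

We deduce the local formula \cite[Theorems~5.24 and 5.24$'$]{HS}. Let $\FD\subset\CO_{E_v}$ be the different of $E_v$ over $Q_v$. By definition, $\FD^{-1}$ and $\CO_{E_v}$ are dual lattices for the trace form.

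\begin{Theorem}\label{ThmLocal}
Let $u$ generate $\Hom_{A_v}(T,Q_v)$ over $E_v$ and let $\omega$ generate $\Koh^\psi(\ulHM,L\dbl z-\zeta\dbr)$. Then
\[
v\bigl({\textstyle\int_u}\omega\bigr)\;=\;Z_v(a,1)-\mu_{\Art,v}(a)-v(\psi(\FD))+v(\omega)+v_\psi(u).
\]
Moreover $v(\omega)-v(\psi(\FD))=v^\sim(\omega)$.
\end{Theorem}

\begin{proof}
Let $1_\psi$ be the idempotent of the $\psi$-component, and write $\omega=x\cdot1_\psi\,\hs^*m$ with $x\in L\dbl z-\zeta\dbr^\times$. Since $\hs^*m$ is a basis of $\Koh^1_\dR(\ulHM,R)$ over $\CO_{E_v}\otimes R$, it generates the largest quotient on which $\CO_{E_v}$ acts through $\psi$. Hence $v(\omega)=v(x)$.

There is a unique $b\in E_v^\times$ with $u(b'\check u)=\Tr_{E_v/Q_v}(bb')$ for all $b'\in\CO_{E_v}$. The form $c^{-1}u$ generates $\Hom_{A_v}(T,A_v)$ exactly when $c^{-1}b$ generates $\FD^{-1}$. Hence $v(b^\psi)=v(\psi(b))=v_\psi(u)-v(\psi(\FD))$.

Over $\BC_v\dpl z-\zeta\dpr$ the trace is the sum of the components. So \eqref{EqFrob} yields
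\[
{\textstyle\int_u}\omega\;=\;\Tr(x\cdot1_\psi\,b\,\alpha\ell)\;=\;x\cdot b^\psi\cdot\alpha^\psi\cdot\ell^\psi ,
\]
and the first formula follows from Proposition~\ref{PropMain}.

Finally, $\CO_{E_v}\otimes R$ is the lattice dual to $\FD^{-1}\otimes R$ in $\prod_\phi L$. For $\beta\in L$ it therefore contains $\beta\cdot1_\psi$ if and only if $\beta\,\psi(\FD^{-1})\subset R$. So the lattice defining $v^\sim(\omega)$ is $\psi(\FD)R\cdot1_\psi\,\hs^*m$, which gives the second formula.
\end{proof}

It remains to take the average.

\begin{proof}[Proof of Theorem~\ref{MainThm}]
Let $\eta\in H_K$, and identify $H_E$ with $H_{E_v}$ for $E_v=E\otimes_QQ_v$. The algebra $E$ acts faithfully on the Betti realization of $\ulM^\eta$, so $\CO_{E_v}$ acts faithfully on its $v$-adic realization. Thus the local shtuka of $\ulM^\eta$ from Example~\ref{ExMotive} satisfies the assumptions of Section~\ref{SectCM}. Base change along $\eta$ takes the $\phi$-component of the de Rham realization to the $\eta\phi$-component, so the CM-type of $\ulM^\eta$ is $(d_{\eta^{-1}\phi})_\phi$. Put $a_\eta(g):=d_{\eta^{-1}g\eta\psi}$. Theorem~\ref{ThmLocal}, applied with $\eta\psi$ in place of $\psi$, gives
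\[
v\bigl({\textstyle\int_{u_\eta}}\omega^\eta_\psi\bigr)\;=\;Z_v(a_\eta,1)-\mu_{\Art,v}(a_\eta)-v(\eta\psi(\FD))+v(\omega_\psi^\eta)+v_{\eta\psi}(u_\eta).
\]
The mean of the functions $a_\eta$ is $a^0_{E,\psi,\Phi}$, and $Z_v(\,.\,,1)$ and $\mu_{\Art,v}$ are linear. The different commutes with completion, and its norm is the discriminant \cite[III, \S\S\,3--4]{Serre}. Therefore
\[
\sum_{\eta\in H_K}v(\eta\psi(\FD))\;=\;\sum_{\eta\in H_K}v\bigl(\eta(\FD_{\psi(E)/Q})\bigr)\;=\;[K:\psi(E)]\cdot v(\Fd_{\psi(E)/Q}).
\]
Summing over $\eta$ and dividing by $\#H_K=[K:Q]$ proves the formula of the theorem. The version with $v^\sim$ follows in the same way from $v(\omega_\psi^\eta)-v(\eta\psi(\FD))=v^\sim(\omega_\psi^\eta)$.
\end{proof}

\begin{thebibliography}{AGHM18}

\bibitem[AGHM18]{AGHM} F.~Andreatta, E.~Goren, B.~Howard, K.~Madapusi Pera: \emph{Faltings heights of abelian varieties with complex multiplication}, Ann.\ of Math.\ (2) \textbf{187} (2018), 391--531.

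\bibitem[BCPW22]{BCPW} W.~D.~Brownawell, C.-Y.~Chang, M.~Papanikolas, F.-T.~Wei: \emph{Function field analogue of Shimura's conjecture on period symbols}, arXiv:2203.09131.

\bibitem[Col93]{Colmez} P.~Colmez: \emph{P\'eriodes des vari\'et\'es ab\'eliennes \`a multiplication complexe}, Ann.\ of Math.\ (2) \textbf{138} (1993), 625--683.

\bibitem[FYZ26]{FYZ} T.~Feng, Z.~Yun, W.~Zhang: \emph{Arithmetic volumes of moduli stacks of shtukas}, arXiv:2601.18557.

\bibitem[HJ20]{HJ} U.~Hartl, A.-K.~Juschka: \emph{Pink's theory of Hodge structures and the Hodge conjecture over function fields}, in: $t$-Motives: Hodge Structures, Transcendence and Other Motivic Aspects, EMS, 2020. Numbering as in the preprint version.

\bibitem[HK20]{HK} U.~Hartl, W.~Kim: \emph{Local shtukas, Hodge--Pink structures and Galois representations}, in the same volume. Numbering as in arXiv:1512.05893.

\bibitem[HS18]{HSSurvey} U.~Hartl, R.~K.~Singh: \emph{Product formulas for periods of CM abelian varieties and the function field analog}, arXiv:1809.02990.

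\bibitem[HS20]{HS} U.~Hartl, R.~K.~Singh: \emph{Periods of Drinfeld modules and local shtukas with complex multiplication}, J.\ Inst.\ Math.\ Jussieu \textbf{19} (2020), 175--208. Numbering as in arXiv:1603.03194, which contains the erratum as Appendix~B.

\bibitem[Obu13]{Obus} A.~Obus: \emph{On Colmez's product formula for periods of CM-abelian varieties}, Math.\ Ann.\ \textbf{356} (2013), 401--418.

\bibitem[Ray74]{Raynaud} M.~Raynaud: \emph{Sch\'emas en groupes de type $(p,\dots,p)$}, Bull.\ Soc.\ Math.\ France \textbf{102} (1974), 241--280.

\bibitem[Ser79]{Serre} J.-P.~Serre: \emph{Local Fields}, Graduate Texts in Mathematics \textbf{67}, Springer, 1979.

\bibitem[Wei20]{Wei20} F.-T.~Wei: \emph{On Kronecker terms over global function fields}, Invent.\ Math.\ \textbf{220} (2020), 847--907.

\bibitem[Wei26]{Wei26} F.-T.~Wei: \emph{$v$-adic Chowla--Selberg formula over function fields}, arXiv:2609.23287.

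\bibitem[YZ18]{YZ} X.~Yuan, S.-W.~Zhang: \emph{On the averaged Colmez conjecture}, Ann.\ of Math.\ (2) \textbf{187} (2018), 533--638.

\end{thebibliography}

\end{document}
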